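# Minimal Sets of Regular Combinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alur, Freilich and Raghothaman showed that a few combinators generate all regular functions from strings to a monoid. They asked which combinators are needed, and conjectured that chained sum cannot be avoided without function composition. We prove this conjecture and determine, for every subset of their ten combinators, whether it is complete. There are exactly 23 minimal complete sets, and the smallest consists of choice, left-chained sum and composition. We also sharpen both forms of their completeness theorem. Without composition, a copyless cost register automaton with $n$ states and $k$ registers has an expression of size $2^{O(k(n+k))}$ over a fixed alphabet, with chained sums nested at most $k(n+k)$ deep. For each fixed $k\ge3$, this depth is optimal up to a constant factor. With composition, one use of it replaces all chained sums.

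## 1 Introduction

A string transformation is *regular* if a deterministic two-way transducer computes it. The same class is defined by MSO transductions [13] and by streaming string transducers [2], and copyless cost register automata [3] extend it to values in an arbitrary monoid. Alur, Freilich and Raghothaman [1] proved a Kleene theorem for this class. Constant functions generate it under choice, sum, split sum, iterated sum, chained sum and their left-additive versions, and composition may be used in place of the chained sums. They conjectured that their combinators form a minimal set. In particular, they conjectured that

$$\mathit{shuffle}(a^{r_1}b\,a^{r_2}b\cdots a^{r_\ell}b)=a^{r_2}b^{r_1}\,a^{r_3}b^{r_2}\cdots a^{r_\ell}b^{r_{\ell-1}}$$

needs a chained sum or a composition.

Dave, Gastin and Krishna [11] reproved the theorem using factorization forests and extended it to infinite strings. They also noticed that left-split sum and iterated sum are redundant, which leaves five combinators. Baudru and Reynier [5] gave a proof by state elimination on two-way transducers. Aperiodic functions are treated in [10], and the cost of translating expressions into machines in [9]. Other generating systems, which use composition freely, appear in [7, 8, 10, 14]. Gastin [14] remarks that, without composition, the left-to-right combinators cannot reverse a string. To our knowledge, the conjecture about *shuffle* has remained open, and no singly exponential translation from machines to expressions was known.

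Our main result, Theorem 1, replaces the completeness theorem by a necessary and sufficient condition on the set of combinators. It shows that each of the five remaining combinators is indispensable. It also shows that, with composition, three combinators suffice and two never do.

The positive half rests on a new translation, Theorem 2. The proof in [1] multiplies the state set by $k!$ and then eliminates states, so the estimate it yields is doubly exponential in the number $k$ of registers. We interleave the elimination of states with an elimination of registers and obtain a singly exponential bound. The same construction shows that every regular function is the composition of just two expressions, neither of which uses chained sums or composition (Theorem 5).

For the negative half, we follow pumped factors of the input through an expression. This proves the conjecture about *shuffle*. Combined with an exchange argument, it also shows that machines with three registers and $n$ states can require $\lfloor n/2\rfloor$ nested chained sums (Theorem 10 and Corollary 13).

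## 2 Function Combinators

### 2.1 Expressions

We use the combinators of [1]. Let $\Sigma$ be a finite alphabet and $(\mathbb D,+,0)$ a monoid. Functions $\Sigma^*\to\mathbb D$ are partial, and a sum with an undefined term is undefined. For a regular language $L$, the *base function* $L/d$ has domain $L$ and constant value $d$.

- The *choice* $f\triangleright g$ equals $f$ on $\operatorname{Dom}f$ and $g$ elsewhere.
- The *sum* $f+g$ maps $w$ to $f(w)+g(w)$.
- Suppose $w$ has exactly one factorization $uv$ with $u\in\operatorname{Dom}f$ and $v\in\operatorname{Dom}g$. The *split sum* $f\oplus g$ maps it to $f(u)+g(v)$.
- Suppose $w$ has exactly one factorization $w_1\cdots w_m$ with $m\ge0$ and all $w_i\in\operatorname{Dom}f$. The *iterated sum* $\mathrm{It}\,f$ maps it to $f(w_1)+\dots+f(w_m)$.
- Suppose $L$ is regular and $w$ has exactly one factorization $w_1\cdots w_m$ with $m\ge2$ and all $w_i\in L$. The *chained sum* $\mathrm{Ch}(f,L)$ maps it to $f(w_1w_2)+\dots+f(w_{m-1}w_m)$.

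The last three are undefined on other strings. Their *left* versions $\overleftarrow\oplus$, $\overleftarrow{\mathrm{It}}$ and $\overleftarrow{\mathrm{Ch}}$ add the same terms in the opposite order. We call the factors *blocks*, the boundaries between them *cuts*, and the strings $w_iw_{i+1}$ *windows*.

The two remaining combinators are *composition* $g\circ f$, where $f$ has values in the strings over any finite alphabet, and *input reversal* $\mathrm{rev}\,f=f\circ\rho$, where $\rho$ reverses a string. Every expression denotes a regular function, and so has a regular domain [1].

The *size* of an expression is the number of nodes in its syntax tree. Its *chain depth* is the largest number of chained sums, of either direction, on a branch.

### 2.2 Three identities

The operator $\mathrm{rev}$ is an involution. It maps base functions to base functions, distributes over $\triangleright$ and $+$, and satisfies

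$$\mathrm{rev}(f\oplus g)=\mathrm{rev}\,g\mathbin{\overleftarrow\oplus}\mathrm{rev}\,f,\quad \mathrm{rev}(\mathrm{It}f)=\overleftarrow{\mathrm{It}}(\mathrm{rev}f),\quad \mathrm{rev}\,\mathrm{Ch}(f,L)=\overleftarrow{\mathrm{Ch}}(\mathrm{rev}f,\rho(L)).\tag{1}$$

So when $\mathrm{rev}$ is available, each direction of a combinator defines the other. Also, $\mathrm{rev}$ can be eliminated from a composition-free expression by pushing it to the leaves, without changing the chain depth.

The other two identities are variants of those in [11]. With $L=\operatorname{Dom}f$ and $K=\operatorname{Dom}(\mathrm{It}f)$,

$$f\oplus g=(f\mathbin{\overleftarrow\oplus}\operatorname{Dom}g/0)+(L/0\mathbin{\overleftarrow\oplus}g),\tag{2}$$

$$\mathrm{It}f=K/0+\Big(\epsilon/0\;\triangleright\; f\;\triangleright\;\big(\mathrm{Ch}(f\oplus L/0,\,L)+(L^*/0\oplus f)\big)\Big).\tag{3}$$

### 2.3 Complete sets

A set $\mathcal X$ of combinators is *complete* if it generates all regular functions from the base functions, for all alphabets and monoids.

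**Theorem 1.** *Let $\mathcal X$ be a subset of the ten combinators.*

**(A)** *If $\circ\notin\mathcal X$, then $\mathcal X$ is complete if and only if it contains $\triangleright$, $+$, at least one of $\oplus,\overleftarrow\oplus$, and at least two of $\mathrm{Ch},\overleftarrow{\mathrm{Ch}},\mathrm{rev}$.*

**(B)** *If $\circ\in\mathcal X$, then $\mathcal X$ is complete if and only if it meets each of the sets*

$$\mathcal B_1=\{\triangleright,\oplus,\overleftarrow\oplus\},\qquad \mathcal B_2=\{\triangleright,\mathrm{It},\overleftarrow{\mathrm{It}}\},\qquad \mathcal B_3=\{\mathrm{It},\overleftarrow{\mathrm{It}},\mathrm{Ch},\overleftarrow{\mathrm{Ch}}\},$$

$$\mathcal B_4=\{\overleftarrow{\mathrm{It}},\overleftarrow{\mathrm{Ch}},\mathrm{rev}\},\qquad \mathcal B_5=\{+,\mathrm{Ch},\overleftarrow{\mathrm{Ch}}\}.$$

*Every incomplete set already misses a string-to-string function.*

Part (A) gives six minimal complete sets. Part (B) gives seventeen:

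- $\{\circ,\triangleright\}$ together with one of $\{\overleftarrow{\mathrm{Ch}}\}$, $\{\overleftarrow{\mathrm{It}},\mathrm{Ch}\}$, $\{\overleftarrow{\mathrm{It}},+\}$, $\{\mathrm{Ch},\mathrm{rev}\}$, $\{\mathrm{It},\mathrm{rev},+\}$;
- $\{\circ,\oplus\}$ or $\{\circ,\overleftarrow\oplus\}$ together with one of $\{\overleftarrow{\mathrm{It}},+\}$, $\{\overleftarrow{\mathrm{It}},\mathrm{Ch}\}$, $\{\overleftarrow{\mathrm{It}},\overleftarrow{\mathrm{Ch}}\}$, $\{\mathrm{It},\overleftarrow{\mathrm{Ch}}\}$, $\{\mathrm{It},\mathrm{rev},+\}$, $\{\mathrm{It},\mathrm{rev},\mathrm{Ch}\}$.

Sections 3 and 4 prove sufficiency in (A) and (B) respectively. Section 5 proves necessity.

## 3 Completeness without Composition

A *copyless cost register automaton* (CCRA) is a deterministic automaton with states $1,\dots,n$ and registers $1,\dots,k$, which initially hold $0$. On reading $a$ in state $q$, it simultaneously assigns to each register $y$ the value of a word $\mu(q,a)(y)$ over registers and elements of $\mathbb D$. Each register occurs at most once in these $k$ words taken together. Each final state has an output word, in which each register again occurs at most once. The regular functions are those computed by CCRAs.

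**Theorem 2.** *Every CCRA with $n$ states and $k\ge1$ registers has an equivalent expression over $\{\triangleright,+,\oplus,\mathrm{Ch},\overleftarrow{\mathrm{Ch}}\}$ of size $|\Sigma|\,2^{O(k(n+k))}$ and chain depth at most $k(n+k)$.*

With (1) and (2), this gives sufficiency in Theorem 1(A). Shapes, patches and the outer induction on states come from [1], which follows McNaughton and Yamada [16]. Cutting a string where a rank drops is a device familiar from the theory of factorization forests [17].

### 3.1 Shapes, patches and rank

Composing updates gives a copyless update $\mu(q,w)$ for each string $w$. Its *shape* is obtained by erasing the constants. Write

$$\mu(q,w)(y)=d_0\,x_1\,d_1\cdots x_m\,d_m\qquad(d_i\in\mathbb D).$$

Put $\mathrm{head}_y(w)=d_0$ and $\mathrm{tail}_{x_i}(w)=d_i$. Put $\mathrm{tail}_x(w)=0$ if $x$ occurs nowhere in $\mu(q,w)$. These $2k$ values are the *patches* of $w$ at $q$. A *summary* of a language $K$ at $q$ consists of $2k$ expressions with domain $K$ that compute the patches.

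The *rank* of $w$ at $q$ is the number of registers $y$ such that $\mu(q,w)(y)$ contains a register. Since updates are copyless, the rank of a path is at most the rank of each of its subpaths. There are $2^{O(k\log k)}$ shapes, and the strings of a given shape form a regular language.

### 3.2 Assembling expressions

**Lemma 3.** *Let $K=K_1\cdots K_p$ be an unambiguous product of regular languages, and let each of the expressions $f_1,\dots,f_m$ be assigned to one factor. Let $g$ have domain $K$. Suppose $g(w)$ is the sum of a list of at most $m$ terms, each the value of some $f_i$ on its factor of $w$. Suppose also that the strings with any given list of indices form a regular language. Then $g$ can be built from the $f_i$ and base functions using $\triangleright,+,\oplus$, in size $O(m^2\max_i|f_i|)$.*

*Proof.* If $f_i$ is assigned to $K_c$, put

$$F_i=(K_1\cdots K_{c-1}/0)\oplus(f_i+K_c/0)\oplus(K_{c+1}\cdots K_p/0).$$

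Let $G_{l,i}$ be the set of strings whose list has $i$ in position $l$. Then $g$ is the sum, for $l=1,\dots,m$, of

$$(G_{l,1}/0+F_1)\triangleright\dots\triangleright(G_{l,m}/0+F_m)\triangleright K/0.\qquad\blacksquare$$

Each patch of a path $uv$ is a sum of distinct patches of $u$ and $v$, in an order determined by the two shapes. Hence summaries can be combined along an unambiguous product of sets of paths with matching endpoints, at the cost of a factor $k^{O(1)}$ in size. They can also be united using $\triangleright$, and restricted to a regular language $K$ by adding $K/0$. None of these operations increases chain depth.

### 3.3 Eliminating states

Let $R(j,r;s,t)$ be the set of nonempty strings that lead from $s$ to $t$, have rank at least $r$, and have all intermediate states at most $j$. Let $\Lambda(j,r)$ consist of $\epsilon$ and the strings in $R(j-1,0;j,j)^+$ of rank at least $r$ at $j$.

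We summarize these languages by induction on increasing $j$ and decreasing $r$. The sets $R(0,r;s,t)\subseteq\Sigma$ and $\Lambda(j,k+1)=\{\epsilon\}$ have summaries of size $O(|\Sigma|)$ and chain depth $0$. The language $R(j,r;s,t)$ is a regular subset of

$$R(j-1,r;s,t)\;\cup\;R(j-1,r;s,j)\,\Lambda(j,r)\,R(j-1,r;j,t),$$

and the product is unambiguous. It remains to summarize $\Lambda(j,r)$, given summaries of $\Lambda(j,r+1)$ and $R(j-1,r;j,j)$. In the next two subsections all updates start at state $j$, which we omit from the notation.

### 3.4 Decomposing loops

A *segment* is a string of rank exactly $r$ in the unambiguous product $\Lambda(j,r+1)\,R(j-1,r;j,j)$. The set $B$ of segments therefore has a summary. It is a prefix code, because a nonempty proper prefix of a segment that ends at state $j$ has rank greater than $r$.

Let $W$ be the set of strings of rank $r$ in $B^+$. Removing segments greedily from the left shows that

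$$\Lambda(j,r)\subseteq\Lambda(j,r+1)\cup W\,\Lambda(j,r+1).$$

The product is unambiguous, since no string in $\Lambda(j,r+1)$ begins with a segment. So it suffices to summarize $W$.

Let $b,b'$ be segments and let $x$ be a register occurring in $\mu(b')$. Write $x\cdot b'$ for the register into which $x$ flows, so that $\mu(b')(x\cdot b')=\alpha x\beta$. Define $\mathrm{left}(b,b',x)$ and $\mathrm{right}(b,b',x)$ as the values of $\alpha$ and $\beta$ when each register $z$ is replaced by $\mathrm{head}_z(b)$. Both are sums of distinct patches of $b$ and $b'$, with the list determined by $x$ and the shape of $b'$.

Let $w=b_1\cdots b_m\in B^+$, and let $x_0$ be a register for which all $x_i=x_{i-1}\cdot b_i$ are defined. Put

$$A(w,x_0)=\mathrm{left}(b_{m-1},b_m,x_{m-1})+\dots+\mathrm{left}(b_1,b_2,x_1),$$

$$Z(w,x_0)=\mathrm{right}(b_1,b_2,x_1)+\dots+\mathrm{right}(b_{m-1},b_m,x_{m-1}).$$

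**Lemma 4.** *Let $w=b_1\cdots b_m\in W$ and let $y$ be a register. If $\mu(b_m)(y)$ contains no register, then $\mu(w)(y)=\mathrm{head}_y(b_m)$. Otherwise $y=x_m$ for some choice of $x_0$, and*

$$\mu(w)(y)=A(w,x_0)\;\mu(b_1)(x_1)\;Z(w,x_0).$$

*Proof.* The first assertion is immediate. Let $Y_i$ be the set of the $r$ registers $y$ for which $\mu(b_i)(y)$ contains a register. The string $b_ib_{i+1}$ has rank $r$. So for every $y\in Y_{i+1}$, the word $\mu(b_{i+1})(y)$ contains a member of $Y_i$. By copylessness it contains exactly one, and $x\mapsto x\cdot b_{i+1}$ is a bijection from $Y_i$ to $Y_{i+1}$. Every other register $z$ in that word lies outside $Y_i$, and so holds $\mathrm{head}_z(b_i)$ after $b_1\cdots b_i$. The formula follows by induction on $m$. ∎

Thus each patch of $w\in W$ is a sum of patches of $b_1$ and $b_m$ and values of $A$ and $Z$. The list is determined by the shapes of $b_1$, $b_m$ and $w$. If $f$ computes a patch on $B$, then $f\oplus B^*/0$ and $B^*/0\oplus f$ compute it on the first and last segment. By Lemma 3, we only need expressions for $A$ and $Z$.

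### 3.5 Eliminating registers

Let $U(h;x,y)$ be the set of strings $b_1\cdots b_m\in B^+$ for which the sequence starting at $x_0=x$ is defined, ends at $x_m=y$, and has $x_1,\dots,x_{m-1}\le h$. We express $Z(\cdot,x)$ on $U(h;x,y)$ by induction on $h$. For $h=0$ we have $m=1$, and the value is $0$.

For $h>0$, put $L=U(h-1;h,h)$, which is a prefix code. Cutting at the intermediate visits to register $h$ factors each string of $U(h;x,y)\setminus U(h-1;x,y)$ uniquely as

$$v_0v_1\cdots v_pv_{p+1},\qquad v_0\in U(h-1;x,h),\quad v_1,\dots,v_p\in L,\quad v_{p+1}\in U(h-1;h,y).$$

Let $J(v,v')=\mathrm{right}(b,b',h)$, where $b$ is the last segment of $v$ and $b'$ is the first segment of $v'$. The required value is

$$Z(v_0,x)+J(v_0,v_1)+Z(v_1,h)+J(v_1,v_2)+\dots+J(v_p,v_{p+1})+Z(v_{p+1},h).$$

For $p\le1$ there are at most five terms, and Lemma 3 expresses each of them. For $p\ge2$, define $F$ on $LL$ by

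$$F(vv')=Z(v,h)+J(v,v').\tag{4}$$

The terms from $Z(v_1,h)$ through $J(v_{p-1},v_p)$ add up to $\mathrm{Ch}(F,L)(v_1\cdots v_p)$. Five other terms remain, and Lemma 3 again applies to each. A choice combines these cases with the expression already built on $U(h-1;x,y)$.

The construction for $A$ uses $\mathrm{left}$ in place of $\mathrm{right}$, adds the terms in the opposite order, and uses $\overleftarrow{\mathrm{Ch}}$.

### 3.6 Size and depth

Suppose the expressions summarizing $B$ have size at most $s$. The sizes in Section 3.5 satisfy $s_h\le O(s_{h-1})+k^{O(1)}s$, and each step adds at most one to the chain depth.

Hence the summaries at level $(j,r)$ are at most $2^{O(k)}$ times as large as the largest at levels $(j-1,r)$ and $(j,r+1)$. Their chain depth is greater by at most $k$. Starting from $(n,0)$, at most $n+k$ such steps lead to a base case.

Finally, on $R(n,0;q_0,t)$, with $q_0$ initial and $t$ final, the output is a sum of patches and constants. The list is determined by the shape, so Lemma 3 applies. A choice over $t$, with a separate case for $\epsilon$, finishes the proof of Theorem 2. ∎

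*Remark.* Each base language used above is a union, over tuples of boundedly many shapes, of products of boundedly many languages. Each of those is recognized by an automaton that stores a state, a register and boundedly many shapes. So every base language has a nondeterministic automaton with $n^{O(1)}2^{O(k\log k)}$ states, and the size bound still holds if these states are counted.

## 4 Completeness with Composition

### 4.1 One composition suffices

**Theorem 5.** *Every regular function equals $g\circ h$ for an expression $h$ over $\{\triangleright,+,\oplus,\mathrm{It}\}$ and an expression $g$ over $\{\triangleright,+,\oplus,\mathrm{It},\overleftarrow{\mathrm{It}}\}$.*

In [1], a chained sum is simulated by duplicating blocks and regrouping them, at the cost of new compositions each time. We do all the duplicating first and all the regrouping afterwards.

*Proof.* Let $\mathcal C$ be the class of functions $f=g\circ h$ of the stated form with $\operatorname{Dom}h=\operatorname{Dom}f$. It contains $L/d=(\epsilon/d)\circ(L/\epsilon)$. Given $f_i=g_i\circ h_i$ in $\mathcal C$ and fresh letters $1,2,\#$, we have the following decompositions.

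| $f$ | $h$ | $g$ |
|---|---|---|
| $f_1\triangleright f_2$ | $(\Sigma^*/1+h_1)\triangleright(\Sigma^*/2+h_2)$ | $(1/0\oplus g_1)\triangleright(2/0\oplus g_2)$ |
| $f_1+f_2$ | $h_1+\Sigma^*/\#+h_2$ | $g_1\oplus\#/0\oplus g_2$ |
| $f_1\oplus f_2$ | $h_1\oplus\epsilon/\#\oplus h_2$ | $g_1\oplus\#/0\oplus g_2$ |

It remains to treat the chained sums of Section 3.5. There $L$ is a prefix code. By (4), $F(vv')$ is a sum of terms $f_i(v)$ and $f_i(v')$, where $f_1,\dots,f_m$ have domain $L$ and belong to $\mathcal C$ by induction. The list of terms depends only on the shape $\theta(v')$ of the first segment of $v'$.

Treat shapes as fresh letters, and put

$$e(v)=\theta(v)\,h_1(v)\,\#\cdots h_m(v)\,\#\qquad(v\in L),$$

with a fresh $\#$. This function is built from the $h_i$ by choices and sums. Let $\Delta$ be its output alphabet, and let $\bullet,\diamond\notin\Delta$. The expression

$$h=\mathrm{It}(e+L/{\bullet}+e+L/{\diamond})+LL^+/\epsilon$$

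maps $v_1\cdots v_p$ to the following string, in which the parentheses only indicate grouping:

$$e(v_1){\bullet}\;\;\big(e(v_1){\diamond}e(v_2){\bullet}\big)\cdots\big(e(v_{p-1}){\diamond}e(v_p){\bullet}\big)\;\;e(v_p){\diamond}.$$

Lemma 3 builds from the $g_i$ an expression $G$, with domain inside $\Delta^*{\diamond}\Delta^*{\bullet}$, that maps $e(v){\diamond}e(v'){\bullet}$ to $F(vv')$. Take

$$g=(\Delta^*{\bullet}/0)\oplus\mathrm{It}\,G\oplus(\Delta^*{\diamond}/0).$$

For a left-chained sum, use $\overleftarrow{\mathrm{It}}\,G$ instead. ∎

### 4.2 Simulating the other combinators

Let $\mathcal X$ contain $\circ$ and meet $\mathcal B_1,\dots,\mathcal B_5$. Let $\mathcal K$ be the class of string-valued functions that it generates. We write $\mathrm{id}_K$ for the identity restricted to $K$. All markers below are fresh letters.

**Lemma 6.** *$\mathcal K$ is closed under choice.*

*Proof.* Suppose $\triangleright\notin\mathcal X$. Then $\mathcal X$ contains a split sum and an iterated sum, each of some direction.

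Let $f,g\in\mathcal K$ take values in languages $K,K'$ with $\mathrm{id}_K,\mathrm{id}_{K'}\in\mathcal K$. Then $f\oplus g$ and $\mathrm{It}f$ belong to $\mathcal K$ whichever directions are available, because

$$f\oplus g=\big(\mathrm{id}_{K'}\mathbin{\overleftarrow\oplus}(\#/\epsilon\mathbin{\overleftarrow\oplus}\mathrm{id}_K)\big)\circ\big(f\mathbin{\overleftarrow\oplus}(\epsilon/\#\mathbin{\overleftarrow\oplus}g)\big),$$

$$\mathrm{It}f=\overleftarrow{\mathrm{It}}(\mathrm{id}_K\oplus\#/\epsilon)\circ\overleftarrow{\mathrm{It}}(f\oplus\epsilon/\#).$$

So the languages $K$ with $\mathrm{id}_K\in\mathcal K$ are closed under unambiguous product and star. They include $\emptyset$ and the singletons. By induction using $(\Gamma\cup\{a\})^*=(\Gamma^*a)^*\Gamma^*$, they include $\Gamma^*$ for every alphabet $\Gamma$. Hence $\mathcal K$ is closed under $\oplus$ and $\mathrm{It}$.

If $f$ and $g$ have disjoint domains, their union is

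$$\big(\mathrm{It}(f\oplus\#/\epsilon)\oplus\mathrm{It}(g\oplus\#/\epsilon)\big)\circ(\mathrm{id}_{\Sigma^*}\oplus\epsilon/\#).$$

Every regular language $K$ has an unambiguous regular expression, so $\mathrm{id}_K\in\mathcal K$. Finally, $f\triangleright g$ is the disjoint union of $f$ and $g\circ\mathrm{id}_{\Sigma^*\setminus\operatorname{Dom}f}$. ∎

**Lemma 7.** *$\mathcal K$ contains $\rho$ and is closed under $+$, $\oplus$ and $\mathrm{It}$.*

*Proof.* We use two observations. First, if $\rho\in\mathcal K$, then each direction of a combinator gives the other by (1).

Second, suppose $\mathcal K$ contains all homomorphisms. Then for regular $K$ it contains

$$\mathrm{id}_K=\mathrm{id}_{\Sigma^*}\circ\big((\Sigma^*\setminus K)/\#\;\triangleright\;\mathrm{id}_{\Sigma^*}\big).$$

For $f\in\mathcal K$ and marker strings $\alpha,\beta$, it then also contains the function $\alpha w\beta\mapsto f(w)$: restrict the input, erase the markers, and apply $f$.

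*Case 1: $\mathcal X$ contains neither chained sum.* Then it contains $+$ and an iterated sum. Applying $\overleftarrow{\mathrm{It}}$ to the identity on letters gives $\rho$, so $\mathrm{It}$ is available in either case. Iterating a choice of base functions gives every homomorphism, and sums give $w\mapsto{\vdash}w{\dashv}$. To obtain $f\oplus g$, add these two markers and then iterate the union of ${\vdash}u\mapsto f(u)$ and $v{\dashv}\mapsto g(v)$.

*Case 2: $\mathcal X$ contains a chained sum.* The difficulty is that a window does not know whether it is the last one. Let $w=a_1\cdots a_m$ with $m\ge3$. Shorter strings can be handled by choice. Regard $P=\Sigma\times\Sigma$ as an alphabet, and put $p_i=(a_i,a_{i+1})$.

Apply the chained sum twice, with single letters as blocks. The first time, map the window $aa'$ to $(a,a')\#$. The second time, map each window to its first letter. For either direction of the chained sum, the result is

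$$p_1\#p_2\#\cdots\#p_{m-1}.$$

Now apply it a third time, with block language $P\#\cup P$. The factorization is unique, and the last window is the only one that does not end in $\#$.

If the available direction is $\overleftarrow{\mathrm{Ch}}$, map $p_i\#p_{i+1}\#$ to $a_i$ and the last window to $a_ma_{m-1}a_{m-2}$. This computes $\rho$, so $\mathrm{Ch}$ is available in either case.

With $\mathrm{Ch}$, the third pass can produce $\eta(w)\beta$ for any homomorphism $\eta$ and fixed string $\beta$. With block language $P\cup\#P$, it can prepend a fixed string. So $\mathcal K$ contains all homomorphisms and the map $w\mapsto{\vdash}[w]{\dashv}$, where the brackets are markers too. We follow this map by one more chained sum.

- For $f+g$, the blocks are $\vdash$, $\dashv$ and the strings $[w]$ with $w\in\Sigma^*$. Map the window ${\vdash}[w]$ to $f(w)$ and the window $[w]{\dashv}$ to $g(w)$.
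- For $f\oplus g$, the blocks are $\vdash$, $\dashv$, the strings $[u$ with $u\in\operatorname{Dom}f$, and the strings $v]$ with $v\in\operatorname{Dom}g$. Map the three windows ${\vdash}[u$, $[uv]$ and $v]{\dashv}$ to $f(u)$, $\epsilon$ and $g(v)$.

Identity (3) now gives $\mathrm{It}$.

In both cases $\mathcal X$ meets $\mathcal B_4$. We have obtained $\rho$ from $\overleftarrow{\mathrm{It}}$ and from $\overleftarrow{\mathrm{Ch}}$, and it also equals $\mathrm{rev}(\mathrm{id}_{\Sigma^*})$. ∎

By these lemmas, (1) and Theorem 5, $\mathcal K$ contains every string-valued regular function.

For a general monoid, regard the constants of a CCRA as letters, as in [1]. This writes its function as $\eta\circ f$, with $f\in\mathcal K$ and $\eta:\Gamma^*\to\mathbb D$ a homomorphism. It remains to express $\eta$, and directions do not matter because $\rho\in\mathcal K$.

If $\triangleright\in\mathcal X$, use an iterated sum over letters, or a chained sum over the letters of $w{\dashv}$ with a separate case for $\epsilon$. Otherwise use $\eta_\emptyset=\epsilon/0$ and

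$$\eta_{\Gamma\cup\{a\}}=\mathrm{It}\big(\eta_\Gamma\oplus a/\eta(a)\big)\oplus\eta_\Gamma,$$

where $\eta_\Gamma$ is the restriction of $\eta$ to $\Gamma^*$. Sufficiency in Theorem 1(B) follows.

## 5 Necessity of the Combinators

All functions in this section are string-valued.

### 5.1 Patterns and traces

We need to know which part of the input produces a given part of the output, whatever expression is used. Pumping supplies this information. The method is related to origin semantics [6] and to pumping arguments for two-way transducers [4].

A *pattern* is a formal product

$$P=u_0\,v_1^{t_1}\,u_1\cdots v_\ell^{t_\ell}\,u_\ell,$$

where the $v_i$ are nonempty strings and the $t_i$ are variables over $\mathbb N$, not necessarily distinct. The factors $v_i^{t_i}$ are its *pumps*. Assigning values to the variables gives an *instance*.

To *refine* $P$ is to replace every variable $t$ by $c+dt$, for common constants $c\ge0$ and $d\ge1$. The result is again a pattern, since $v^{c+dt}=v^c(v^d)^t$. We also allow a pump to be shifted by the rule $(\alpha\beta)^t\alpha=\alpha(\beta\alpha)^t$. Neither operation changes the number or order of the pumps.

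**Lemma 8.** *Let $E$ be an expression and $P$ a pattern. After refinement, either $E$ is undefined on all instances, or it is evaluated uniformly in the following sense. The output $E(P)$ is a pattern, and each of its pumps has an origin, which is a pump of $P$ with the same variable. The list of origins, called the trace, arises from uniform evaluations of the operands, called calls, by these rules.*

1. *A base function has empty trace. A choice calls one operand on $P$. A sum calls both and concatenates their traces. Input reversal calls its operand on the mirror image of $P$. A composition $g\circ f$ calls $f$ on $P$ and $g$ on $f(P)$, and composes origins.*
2. *A split, iterated or chained sum divides $P$ into consecutive items. An item is either a pattern forming one block in every instance, or a cycle. A cycle is a pump $(\sigma_1\cdots\sigma_p)^t$ made of constant blocks and followed by the constant block $\sigma_1$. Split sums have no cycles.*
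3. *In case 2, operands are called on the block items, or, for chained sums, on successive pairs of block items. The trace concatenates the traces of these calls in the order prescribed by the combinator. Each cycle contributes at most one occurrence of its own pump, at its place in that order.*

*Proof.* We use induction on $E$. Membership of the instances in a given regular language becomes constant under a refinement $t\mapsto N+Nt$, where $N$th powers in the syntactic monoid are idempotent. So we may assume that $E$ is defined on all instances, and that a choice always selects the same operand. Uniform evaluation survives further refinement, so finitely many calls can be treated one after another. This proves rule 1.

For rule 2, take a finite automaton whose accepting runs encode the admissible factorizations, with marked transitions at the cuts. On an instance with large exponents, the accepting run has a loop on a power of $v_i$ inside each pump. Let $d$ be a common multiple of the exponents of these loops. Repeating the loops gives an accepting run on every instance of a refinement $t\mapsto c+dt$. Since $E$ is defined there, these runs give the unique factorizations.

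If a loop contains no cut, its pump lies in one block. Otherwise, shift the pump so that it begins at a cut, and leave a spare copy after it. It is then a cycle. The single cut of a split sum cannot lie on a loop.

The blocks of a cycle produce an output of the form $v^t$. So do the windows that begin with these blocks. This output is a pump unless $v=\epsilon$. The induction hypothesis applies to the remaining calls, which proves rule 3. ∎

**Lemma 9.** *Let $P$ have distinct variables, and let $E$ be evaluated uniformly on $P$. Suppose $E(P)$ agrees on all instances with a pattern $Q$ whose pumps are powers of single letters and lie in different maximal runs. Then each pump of $Q$ corresponds to one or more consecutive pumps of $E(P)$, with the same letter and variable. These come in the same order, and $E(P)$ has no other pumps.*

*Proof.* The instances have boundedly many maximal runs, so every pump of $E(P)$ is a power of one letter. For positive values of the variables, the length of each maximal run is an affine function of them. Compare coefficients, run by run. ∎

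### 5.2 Chained sums must be nested

We use a coloured version of *shuffle*. Fix a set of colours $\{1,\dots,m\}$. The input letters are $a$ and the *permutation letters*, namely the transpositions of colours and a letter $b$ that acts as the identity. The output letters are $a_1=a,a_2,\dots,a_m$ and $b$.

The *colour* at a position of the input is the image of $1$ under the permutation letters read so far. For $\ell\ge2$ and permutation letters $\tau_i$, define

$$\mathit{sh}_m(a^{r_1}\tau_1\cdots a^{r_\ell}\tau_\ell)=a_{q_2}^{r_2}\,b^{r_1}\;a_{q_3}^{r_3}\,b^{r_2}\cdots a_{q_\ell}^{r_\ell}\,b^{r_{\ell-1}},$$

where $q_i$ is the colour of the $i$th run. Thus $\mathit{sh}_1=\mathit{shuffle}$. Such an input is *balanced* if its permutation letters multiply to the identity.

**Theorem 10.** *Let $E$ be an expression without $\circ$ and $\mathrm{rev}$ that agrees with $\mathit{sh}_m$ on balanced inputs. Then some branch of $E$ contains at least $\lceil m/2\rceil$ occurrences of $\mathrm{Ch}$.*

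We descend through $E$ and give up a few colours at each iteration, as in classical lower bounds for regular expressions [12, 15]. The additional difficulty is that our expressions can test arbitrary regular properties and read their input more than once.

Choose a morphism $\varphi$ to a finite monoid that recognizes the domains of all subexpressions and all block languages of $E$, and that determines the product of the permutation letters. Choose $N\ge1$ so that all $N$th powers in this monoid are idempotent.

A *token* is a string $a^r\tau$ with $r\ge N$ and $\tau$ a permutation letter. Given a balanced string of $\ell$ tokens, insert a pump $(a^N)^{t_i}$ into its $i$th run, for each $i$. This does not change the image of any token under $\varphi$. By Lemma 9, the trace of a uniform evaluation of $E$ is

$$2,\,1,\,3,\,2,\,4,\,3,\,\dots,\,\ell,\,\ell-1,$$

with entries possibly repeated. For pumps other than the first and last, we have:

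- **(T1)** Every occurrence of $i$ precedes every occurrence of $j$ if $j\ge i+2$.
- **(T2)** Some occurrence of $i+1$ lies between two occurrences of $i$.

Let $S$ be a nonempty set of colours. A *walk in $S$* is a nonempty string of tokens whose permutation letters fix every colour outside $S$, together with a starting colour in $S$. Finitely many walks in $S$ can always be joined into one, with connecting tokens that give each its own starting colour.

A node $X$ of $E$ *covers* a walk if the following holds in some uniform evaluation as above. The walk occurs with its starting colour, away from the first and last tokens, and a single call of $X$ produces all output pumps whose origins lie in that occurrence. We say that $X$ covers $S$ if it covers every walk in $S$. The root covers $\{1,\dots,m\}$.

**Claim 11.** *If $X$ covers $S$ and none of its operands does, then $X$ is an occurrence of $\mathrm{Ch}$.*

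*Proof.* Choose a walk $y$ in $S$ that no operand covers. Let $y'$ be a walk in $S$ containing two copies of $y$, separated by at least one token. Two operand calls cannot together produce all output pumps of $y'$, since by (T1) one of them would cover a copy of $y$. So $X$ is not a choice, a sum or a split sum. It is not a base function either, as those produce no pumps.

A covered pump occurs at least twice in the trace, so it is not a cycle. Suppose $X$ is an iterated sum of either direction. All occurrences of a covered pump $i$ then come from the call on its block. By (T2), pump $i+1$ lies in the same block. So all pumps of $y$ lie in one block, and the operand covers $y$, a contradiction.

Thus $X$ is a chained sum of some direction. Each block belongs to at most two windows, so:

$$\text{every covered copy of } y' \text{ has a cut between its first and last pumps.}\tag{5}$$

Cover a walk containing two copies of $y'$. Its first and last pumps lie in blocks at distance at least two. A left-chained sum would output all occurrences of the last pump before those of the first, contrary to (T1). ∎

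**Claim 12.** *If in addition $|S|\ge3$, then the operand of $X$ covers $S\setminus\{p,p'\}$ for some distinct $p,p'\in S$.*

*Proof.* Suppose not. For each pair $\{p,p'\}$, the argument for (5) gives a walk in $S\setminus\{p,p'\}$ in which $X$ must cut whenever it covers it.

Let $H$ be the semigroup of nonempty token strings whose permutation letters fix every colour outside $S$. Choose $e\in H$ with $\varphi(e)$ in the minimal ideal of $\varphi(H)$. Join $e$ and all the walks just obtained into a walk $z$ that returns to its starting colour. Then every covered copy of $z$ contains cuts of at least three colours.

*Choosing cuts.* Take a call of $X$ that covers $z^M$ for a large $M$, and set all variables to $1$. Every run of $a$'s now has length at least $2N$. We keep the names $z$ and $e$ for the lengthened copies, whose images under $\varphi$ are unchanged.

Each cut lies in a run, possibly at one end. Call it *late* if at least $N$ letters of that run precede it, and *early* otherwise. Joining the text before one cut to the text after another cut of the same kind creates a run of length at least $N$. Every copy of $z$ contains two cuts of the same kind and different colours.

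At most $|E|$ cuts made by the ancestors of this call lie inside its input, one for each chained sum above $X$. For large $M$, there is therefore a long stretch of copies of $z$ free of such cuts. By pigeonhole, this stretch contains cuts $c_0<c<c'<c_1$ of $X$ such that:

- all four are of the same kind;
- $c$ and $c'$ have different colours;
- at least three whole copies of $z$ lie between $c_0$ and $c$, and at least three between $c'$ and $c_1$.

Write the text from $c_0$ to $c_1$ as $u=u_1vu_2$, divided at $c$ and $c'$.

*The exchange.* Write $u_1=\alpha e\beta$ and put $\gamma=e\beta u_2\alpha$. Since the four cuts have the same kind, $\gamma\in H$. The idempotent $\varphi(\gamma^N)$ is a right multiple of $\varphi(e)$, which lies in the minimal ideal of a finite semigroup. So $\varphi(e)$ is in turn a right multiple of $\varphi(\gamma^N)$, and hence $\varphi(\gamma^Ne)=\varphi(e)$. It follows that

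$$u'=(u_1u_2)^N\,u=\alpha\,\gamma^Ne\,\beta vu_2$$

satisfies $\varphi(u')=\varphi(u)$.

Replace $u$ by $u'$ in the input, which remains balanced. Each ancestor of our call makes the same choice or factorization as before. Indeed, none of them cuts inside $u$, all relevant memberships are preserved, and factorizations on the domain are unique. The string $u'$ is a concatenation of blocks of $X$, and the new input of $X$ is still in its domain. So $X$ uses exactly these blocks.

In the first copy of $u_2$ within $u'$, the starting colour is now that of $c$ rather than $c'$. As the letters act by permutations, every position of this copy has changed colour.

Take a pump in the middle one of three copies of $z$ in $u_2$, and let $q$ be its original colour. The two windows containing its block lie within $u_2$. One of them produces an output pump in the letter $a_q$ with this origin. Increase the exponent of this input pump, in the first copy of $u_2$ only. All relevant images under $\varphi$ stay the same, so $E$ outputs unboundedly many letters $a_q$. But the only growing input run no longer has colour $q$, so $\mathit{sh}_m$ outputs boundedly many. This is a contradiction. ∎

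Starting at the root, apply the two claims to sets of sizes $m,m-2,m-4,\dots$. Each nonempty set gives an occurrence of $\mathrm{Ch}$ strictly below the previous one. Theorem 10 follows. ∎

For $m=1$, after eliminating $\mathrm{rev}$ by (1), this proves the conjecture of [1] about *shuffle*.

**Corollary 13.** *For each $d\ge1$, there is a CCRA with $2d$ states and $3$ registers for which every equivalent composition-free expression has chain depth at least $d$. There is also such a CCRA with $2$ states and $6d-3$ registers.*

*Proof.* Put $m=2d-1$. We adapt the machine for *shuffle* in [1]. Use one state for the first run and one for each colour. On $a$ in colour $q$, perform $x:=xa_q$ and $z:=zb$, omitting the first assignment during the first run. On a permutation letter, perform $(x,y,z):=(xy,z,\epsilon)$ and update the colour. Output $x$.

For the second machine, remember only whether the first run has ended. Keep a triple $(x_q,y_q,z_q)$ for each colour $q$, and update it as above. On $\tau$, also move triple $q$ to position $\tau(q)$. Output $x_1$.

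Both machines agree with $\mathit{sh}_m$ on balanced inputs. Eliminate $\mathrm{rev}$ and apply Theorem 10. ∎

With Theorem 2, the worst-case chain depth is therefore $\Theta(n)$ for each fixed $k\ge3$.

### 5.3 Necessity without composition

Suppose $\circ\notin\mathcal X$. We show that each condition of Theorem 1(A) is needed.

**Two of $\mathrm{Ch}$, $\overleftarrow{\mathrm{Ch}}$, $\mathrm{rev}$.** Without $\mathrm{Ch}$ and $\mathrm{rev}$, *shuffle* is inexpressible by Theorem 10. By (1), it is also inexpressible if both chained sums are missing, and $\mathrm{rev}(\mathit{shuffle})$ is inexpressible without $\overleftarrow{\mathrm{Ch}}$ and $\mathrm{rev}$.

**Choice.** Define $\delta$ on $a^*$ by $\delta(a)=b$ and $\delta(a^i)=\epsilon$ for $i\ne1$. Consider the root of a smallest choice-free expression for $\delta$.

- It is not a base function, since $\delta$ is not constant.
- It is not a chained sum, since those are undefined on $\epsilon$.
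- It is not an iterated sum, which would map $aa$ to $bb$.
- It is not a sum or a reversal, since some operand would already compute $\delta$.

So it is a split sum of $f$ and $g$, with $f(\epsilon)=g(\epsilon)=\epsilon$. By symmetry, assume $f(a)=b$. If $g$ were defined on some $a^j$ with $j\ge1$, the output on $a^{j+1}$ would contain $b$. Hence $\operatorname{Dom}g=\{\epsilon\}$ and $f=\delta$, contradicting minimality.

**Sum.** Without $+$, every trace on a one-pump pattern over $\{a\}$ has length at most one. In the induction, only chained sums need comment. If the pump lay in a block, then on a large instance we could swap that block with a shorter neighbour and obtain a second factorization. So the pump is a cycle and occurs at most once. By Lemma 9, $a^t\mapsto a^tb^t$ is inexpressible.

**A split sum.** Suppose both split sums are absent. We claim that in a uniform evaluation on a pattern with instances $a^{c+ds}\,b\,a^{c'+dt}$, the output length has equal coefficients in $s$ and $t$. This excludes the regular function $a^sba^t\mapsto a^s$.

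The induction is immediate for base functions, choice, sum, reversal, and an iterated sum with a single block. In the remaining cases, the block language contains some $a^p$ with $p\ge1$. Neither pump can lie in a block. Otherwise we could lower its variable by $p$ within that block and add $d$ blocks $a^p$ beside it, giving a second factorization of a large instance.

So both pumps are cycles. A stretch $a^{dp}$ of a cycle can be cut into $d$ blocks $a^p$, so by uniqueness all blocks of both cycles equal $a^p$. If $f$ is the operand, both coefficients are then $(d/p)\,|f(a^p)|$ for an iterated sum, and $(d/p)\,|f(a^{2p})|$ for a chained sum.

### 5.4 Necessity with composition

Now allow composition. For each $\mathcal B_i$, we give a property that holds for all expressions avoiding $\mathcal B_i$ and fails for some regular function. Each is proved by structural induction.

**Avoiding $\mathcal B_1$.** An expression defined on two one-letter strings has the same value on both. Here an iterated sum uses a single block on such strings, and a chained sum is undefined. So the identity on $\{a,b\}^*$ is inexpressible.

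**Avoiding $\mathcal B_2$.** An expression defined on $\epsilon$ is constant on its domain. Chained sums are undefined on $\epsilon$. If a sum or split sum is defined on $\epsilon$, so are both operands, and if $g\circ f$ is, so is $f$. Again the identity is inexpressible.

**Avoiding $\mathcal B_3$.** Every expression has finite range.

**Avoiding $\mathcal B_4$.** There is a constant $c_E$, independent of the pattern, that bounds the length of strictly decreasing subsequences in traces of $E$.

For base functions take $0$. For choice, sum and split sums take $c_f+c_g$, and for $\mathrm{It}f$ take $\max(1,c_f)$. In $\mathrm{Ch}(f,L)$, a decreasing subsequence comes from one cycle or from at most two successive windows, so $\max(1,2c_f)$ suffices.

For $g\circ f$, take a strictly decreasing subsequence and consider the corresponding pumps of $f(P)$, which are distinct. They have no decreasing subsequence longer than $c_g$, and no increasing one longer than $c_f$. By the Erdős–Szekeres theorem, there are at most $c_fc_g$ of them.

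By Lemma 9, any expression for $\rho$ has $\ell,\dots,1$ as a subsequence of its trace on a refinement of $a^{t_1}b\cdots a^{t_\ell}b$. Since $\ell$ is arbitrary, $\rho$ is inexpressible.

**Avoiding $\mathcal B_5$.** By Lemma 8, each input pump occurs at most once in a trace. So $a^t\mapsto a^tb^t$ is inexpressible.

Theorem 1 is now proved in full. ∎

## 6 Conclusion

The minimality question of [1] now has an exact answer, with and without composition. The two ways of going beyond ordinary iteration behave differently: chained sums must be nested to unbounded depth, even for three registers, while composition is needed only once.

Three questions are left open. When $n$ and $k$ both grow, our bounds on chain depth are $\Omega(n+k)$ and $k(n+k)$, and we do not know the true order. We have no lower bound matching the singly exponential size in Theorem 2. Finally, we do not know whether one can decide if a given regular function is expressible without chained sums and composition.
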